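\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Almost Flat Weil-Petersson Planes\\ from the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix an oriented surface $\Sigma$ of genus $g$ with $n$ punctures, where
$3g-3+n>1$. Its Teichm\"uller space $\T$ consists of the complete hyperbolic
metrics of finite area on $\Sigma$, taken up to isotopy. It is a complex
manifold of dimension $3g-3+n$.

The Weil-Petersson metric on $\T$ is K\"ahler (\cite{Ahl}) and has negative
sectional curvature (\cite{Tr}, \cite{Wp86}). It is incomplete, and the
boundary points of its completion are surfaces with nodes (\cite{Ma}). Brock
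and Farb (\cite{BF}) showed that it is Gromov hyperbolic exactly when
$\dim_{\C}\T\le 2$, and asked whether the curvature stays away from zero in
dimension two. Huang (\cite{H}) answered with the following theorem, of which
we give a short new proof.

\begin{theorem}[Huang]\label{main}
If $\dim_{\C}\T>1$, then for every $\kappa>0$ some tangent plane of $\T$ has
Weil-Petersson sectional curvature greater than $-\kappa$.
\end{theorem}

Huang also found planes whose curvature is $O(l)$, where $l$ is the length of
the shortest closed geodesic. Our argument gives this rate with a constant
that does not depend on $g$ or $n$.

\begin{theorem}\label{rate}
Let $\dim_{\C}\T>1$. For each $0<l\le 1/2$ there are a surface $Y_l\in\T$,
whose shortest closed geodesic has length between $l/3$ and $3l$, and a
tangent plane $\Omega_l$ at $Y_l$ with sectional curvature
\[
-32\,l<K(\Omega_l)<0 .
\]
They can be chosen so that, for some sequence $l_k\to0$, the surfaces
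$Y_{l_k}$ tend along a path to a boundary point of $\T$.
\end{theorem}

Huang's proof starts from the Tromba-Wolpert formula, which expresses the
curvature at $X\in\T$ through the operator $D=-2(\Delta_X-2)^{-1}$. He
estimates $D$ by studying harmonic maps between degenerating surfaces. Wolpert
described the almost product structure of the metric near the boundary in
\cite{Wp03}, and later expanded the whole curvature tensor there
(\cite{Wp12}). The latter work combines the same formula with pointwise
estimates of Poincar\'e series and with potential theory for $D$. Related
estimates with explicit constants appear in \cite{BW} and \cite{Wu}. The
results of \cite{H} and \cite{Wp12} specify the almost flat planes and their
base points, and \cite{Wp12} has faster rates for some planes. We do not
recover these refinements: we locate $Y_l$ only within an explicit disc.

Our proof needs neither the curvature formula nor the operator $D$. It also
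uses no pointwise estimates of quadratic differentials and no limit of
degenerating metrics. The only quantity we estimate is the length of the
tangent vector that deforms a cylinder embedded in the surface. The Schwarz
lemma bounds this length in terms of the modulus of the cylinder, whatever the
rest of the surface may be, and the collar of a short geodesic nearly attains
the bound. So if we vary the surface holomorphically outside the collar, the
length can hardly increase. In a K\"ahler manifold of curvature at most
$-\kappa$, however, it would have to increase by a definite factor.

The idea of playing this growth against a bound from the Schwarz lemma comes
from Yang's theorem that a polydisc has no complete K\"ahler metric with
negatively pinched bisectional curvature (\cite{Ya}; see also \cite{SZ}). The
asymptotic length of the vector we use is known from \cite{Ma} and
\cite{Wp03}, and the series in \S 3.3 is Petersson's, which represents the
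differential of geodesic length (\cite{Ga}). What we have not found elsewhere
is the deduction of Theorem~\ref{main} from such length estimates alone. We
prove all the estimates that we use.

Section 2 fixes notation and lists the standard facts we need. Section 3
contains the proof: the growth inequality is in \S 3.1, the upper bound for
cylinders in \S 3.2, and the lower bound for collars in \S 3.3. These are
combined in \S 3.4, and the theorems follow in \S 3.5. Section 4 comments on
punctures, which are allowed throughout.

\section{Notation and Background}

We regard $X\in\T$ as a Riemann surface with hyperbolic metric
$\sigma|dz|^2$, where $z=x+iy$. Let $QD(X)$ be the space of integrable
holomorphic quadratic differentials $\phi\,dz^2$ on $X$. For each of them the
function $|\phi|/\sigma$ is bounded, and we put
\[
\|\phi\|^2=\int_X\frac{|\phi|^2}{\sigma}\,dxdy .
\]

A Beltrami differential $\mu\,d\bar z/dz$ with $\|\mu\|_\infty<1$ defines a
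new conformal structure $|dz+\mu\,d\bar z|^2$, and hence a point
$X^\mu\in\T$. The map $\mu\mapsto X^\mu$ is holomorphic. Any bounded $\mu$
gives a tangent vector $[\mu]=\frac{d}{dt}\big|_{t=0}X^{t\mu}$, whose
Weil-Petersson length is by definition
\begin{equation}\label{norm}
\|[\mu]\|=\sup_{0\ne\phi\in QD(X)}
\frac{\bigl|\int_X\mu\phi\,dxdy\bigr|}{\|\phi\|}.
\end{equation}
This metric is K\"ahler. A pants decomposition of $\Sigma$ has $3g-3+n$
curves, and by the Fenchel-Nielsen construction their hyperbolic lengths can
be prescribed arbitrarily. See \cite{Hu} for all of these facts.

We also use the collar theorem (\cite[Chapter 4]{Bu}). If $\gamma$ is a simple
closed geodesic of length $l$ and $\sinh w=1/\sinh(l/2)$, then the open
$w$-neighborhood of the core in the annular cover associated to $\gamma$
embeds in $X$. For disjoint geodesics, the images are disjoint.

\section{Weil-Petersson Sectional Curvature}

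We prove three lemmas and then combine them. The first is about an arbitrary
K\"ahler manifold, and the other two are about the norm (\ref{norm}).

\subsection{Variation Along a Holomorphic Disc}

The following is a standard Bochner computation, integrated over a disc.

\begin{lem}\label{disc}
Let $F$ be a holomorphic map from the unit disc to a K\"ahler manifold, and
let $V$ be a holomorphic vector field along $F$. Let $\kappa>0$, and suppose
that all sectional curvatures at the points $F(s)$, $|s|\le1/2$, are at most
$-\kappa$. Then
\[
\max_{|s|=1/2}\|V(s)\|^2\ \ge\
\Bigl(1+\frac{\kappa}{8}\|F'(0)\|^2\Bigr)\|V(0)\|^2 .
\]
\end{lem}

\begin{proof}
We work with real tangent vectors and the complex structure $J$. Write
$s=s_1+is_2$ and $W=F'=\partial F/\partial s_1$, so that
$JW=\partial F/\partial s_2$. Let $\Delta$ be the Euclidean Laplacian in $s$.
Since the metric is K\"ahler, $J$ is parallel and the holomorphic field $V$
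satisfies $\nabla_2V=J\nabla_1V$. Hence
$(\nabla_1\nabla_1+\nabla_2\nabla_2)V=-R(W,JW)JV$, and
\[
\Delta\|V\|^2=4\|\nabla_1V\|^2-2\langle R(W,JW)JV,V\rangle .
\]
For $|s|\le1/2$, the Bianchi identity and the curvature hypothesis give
\begin{align*}
\langle R(W,JW)JV,V\rangle
&=\langle R(W,V)V,W\rangle+\langle R(W,JV)JV,W\rangle\\
&\le-\kappa\bigl(2\|W\|^2\|V\|^2-\langle W,V\rangle^2
-\langle W,JV\rangle^2\bigr)\\
&\le-\kappa\|W\|^2\|V\|^2 .
\end{align*}
With $f=\|W\|^2\|V\|^2$, we therefore have
\begin{equation}\label{bochner}
\Delta\|V\|^2\ge4\|\nabla_1V\|^2+2\kappa f .
\end{equation}

The gradient of $\|V\|^2$ has squared length
\[
4\langle\nabla_1V,V\rangle^2+4\langle J\nabla_1V,V\rangle^2
\le4\|\nabla_1V\|^2\|V\|^2 ,
\]
so (\ref{bochner}) shows that $\Delta\log\|V\|^2\ge0$ where $V\ne0$. The same
applies to the holomorphic field $W$. Thus $\Delta f\ge0$ where $f>0$. This
also holds at the zeros of $f$, which are minima, so $f$ is subharmonic.

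Let $h(r)$ be the mean of $\|V\|^2$ on the circle $|s|=r$. By Green's formula,
(\ref{bochner}) and the mean value inequality,
\[
2\pi r\,h'(r)=\int_{|s|<r}\Delta\|V\|^2\ \ge\ 2\kappa\int_{|s|<r}f\
\ge\ 2\pi\kappa r^2f(0).
\]
Integrating gives $h(1/2)\ge h(0)+\kappa f(0)/8$.
\end{proof}

\subsection{Embedded Cylinders}

The cylinder of modulus $m$ is
\[
C_m=\{z=x+iy:|y|<m/2\}\big/(z\sim z+1).
\]
Its complete hyperbolic metric has density
$\sigma_m=(\pi/m)^2\sec^2(\pi y/m)$. The core $y=0$ has length $\pi/m$, and
\begin{equation}\label{model}
\int_{-m/2}^{m/2}\frac{dy}{\sigma_m}=\frac{m^3}{2\pi^2}.
\end{equation}
For a holomorphic quadratic differential $\phi\,dz^2$ on $C_m$, the mean
\[
a(\phi)=\int_0^1\phi(x+iy)\,dx
\]
is independent of $y$, by Cauchy's theorem.

Suppose that $C_m$ is conformally embedded in $X\in\T$. Let $\mu$ equal
$m^{-1}d\bar z/dz$ on $C_m$ and zero elsewhere. We call $\mu$ the
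\emph{Beltrami differential of the cylinder}. It satisfies
$\int_X\mu\phi\,dxdy=a(\phi)$, so
\begin{equation}\label{dual}
\|[\mu]\|=\sup_{0\ne\phi\in QD(X)}\frac{|a(\phi)|}{\|\phi\|}.
\end{equation}

\begin{lem}\label{upper}
For every $X\in\T$ and every conformal embedding of $C_m$ in $X$, we have
$\|[\mu]\|^2\le2\pi^2/m^3$.
\end{lem}

\begin{proof}
The Schwarz lemma gives $\sigma\le\sigma_m$ on $C_m$. By the Cauchy-Schwarz
inequality on each horizontal circle and (\ref{model}),
\[
\|\phi\|^2\ge\int_{C_m}\frac{|\phi|^2}{\sigma_m}\,dxdy
\ge|a(\phi)|^2\,\frac{m^3}{2\pi^2}. \qedhere
\]
\end{proof}

\subsection{Collars}

Let $\gamma$ be a simple closed geodesic on $X$ of length $l\le1$, and put
\[
M=\pi/l,\qquad m=M-1 .
\]
The annular cover associated to $\gamma$ is a local isometry $p:C_M\to X$. A
point of $C_M$ at height $y$ has distance $d$ from the core, where
$\sinh d=\tan(l|y|)$. On the subcylinder $C_m\subset C_M$ we have
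\[
\tan(l|y|)<\frac1{\tan(l/2)}\le\frac1{\sinh(l/2)} .
\]
By the collar theorem, $p$ is injective on $C_m$. We identify $C_m$ with its
image and call it the \emph{collar} of $\gamma$. Disjoint geodesics have
disjoint collars. For a collar, Lemma~\ref{upper} is nearly sharp.

\begin{lem}\label{lower}
The Beltrami differential $\mu$ of the collar of $\gamma$ satisfies
\[
\|[\mu]\|^2\ \ge\ \frac{2\pi^2}{m^3}
\Bigl(1-\frac l\pi\Bigr)^2\Bigl(1-\frac{2l}\pi\Bigr).
\]
\end{lem}

\begin{proof}
Let $\Theta=p_*(dz^2)$. That is, on a small disc $U\subset X$ we set
$\Theta=\sum_q q^*(dz^2)$, where $q:U\to C_M$ runs over the branches of
$p^{-1}$. The $L^1$ norm of $q^*(dz^2)$ is the Euclidean area of $q(U)$, and
$C_M$ has Euclidean area $M$. So the series converges in $L^1$, its sum is
holomorphic, and $\int_X|\Theta|\le M$. Thus $\Theta\in QD(X)$.

Over the collar, one branch is the identity and contributes $dz^2$. All the
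others take their values in $C_M\setminus C_m$, which has Euclidean area $1$.
Therefore
\begin{equation}\label{mean}
|a(\Theta)-1|\le\frac1m\int_{C_m}|\Theta-1|\,dxdy\le\frac1m .
\end{equation}
Next we unfold the factor $\overline\Theta$ in $\|\Theta\|^2$, which is
legitimate because $|\Theta|/\sigma$ is bounded. The mean of $p^*\Theta$ on
every horizontal circle of $C_M$ is $a(\Theta)$, so (\ref{model}) gives
\[
\|\Theta\|^2=\int_X\frac{\Theta\,\overline\Theta}{\sigma}\,dxdy
=\int_{C_M}\frac{p^*\Theta}{\sigma_M}\,dxdy
=a(\Theta)\,\frac{M^3}{2\pi^2}.
\]
In particular $a(\Theta)$ is real, and $a(\Theta)\ge1-1/m>0$ by (\ref{mean}).
Taking $\phi=\Theta$ in (\ref{dual}), we obtain
\[
\|[\mu]\|^2\ \ge\ \frac{2\pi^2}{M^3}\,a(\Theta)\ \ge\
\frac{2\pi^2}{m^3}\cdot\frac{(M-1)^2(M-2)}{M^3}. \qedhere
\]
\end{proof}

Riera's formula (\cite{Ri}) implies the sharper inequality $a(\Theta)\ge1$,
but the area bound (\ref{mean}) is enough here.

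\subsection{Almost Flat Planes}

Suppose that $X\in\T$ has disjoint simple closed geodesics $\gamma_0$ and
$\gamma_1$, of lengths $l\le1/2$ and $1$ respectively. Let $C_m$ be the collar
of $\gamma_0$, and let $\mu$ be its Beltrami differential. Let $\nu$ be
$\pi-1$ times the Beltrami differential of the collar of $\gamma_1$. Then
$\|\nu\|_\infty=1$, and $\nu$ vanishes on $C_m$.

\begin{pro}\label{flat}
For some $|s|\le1/2$ there is a tangent plane at $X^{s\nu}$ with
Weil-Petersson sectional curvature greater than $-32\,l$.
\end{pro}

\begin{proof}
The map $(s,t)\mapsto X^{s\nu+t\mu}$ is holomorphic on the unit bidisc. Hence
\[
F(s)=X^{s\nu}\qquad\text{and}\qquad
V(s)=\frac{\partial}{\partial t}\Big|_{t=0}X^{s\nu+t\mu}
\]
are a holomorphic disc in $\T$ and a holomorphic vector field along it.

Because $\nu$ vanishes on $C_m$, this cylinder remains conformally embedded in
$X^{s\nu}$ with the same coordinate $z$, and
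$X^{s\nu+t\mu}=(X^{s\nu})^{t\mu}$. So $V(s)$ is represented by the Beltrami
differential of the cylinder $C_m\subset X^{s\nu}$. Lemma~\ref{upper} on
$X^{s\nu}$ and Lemma~\ref{lower} on $X$ give
\[
\|V(s)\|^2\le\frac{2\pi^2}{m^3},\qquad
\|V(0)\|^2\ge\frac{2\pi^2}{m^3}\Bigl(1-\frac{4l}\pi\Bigr)>0 .
\]
Since $\pi-4l>1$, it follows that
\begin{equation}\label{ratio}
\frac{\|V(s)\|^2}{\|V(0)\|^2}\le1+\frac{4l}{\pi-4l}<1+4l
\qquad\text{for all }|s|<1 .
\end{equation}
Lemma~\ref{lower} for $\gamma_1$ gives
\[
\|F'(0)\|^2=\|[\nu]\|^2\ge\frac{2(\pi-1)(\pi-2)}{\pi}>1 .
\]
If the proposition were false, Lemma~\ref{disc} would apply with
$\kappa=32\,l$. The ratio in (\ref{ratio}) would then be at least $1+4l$
somewhere on the circle $|s|=1/2$, a contradiction.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a pants decomposition of $\Sigma$. Since $3g-3+n>1$, it contains two
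distinct curves $\gamma_0$ and $\gamma_1$. For $0<l\le1/2$, choose $X_l\in\T$
on which $\gamma_0$ has length $l$ and the other pants curves have length $1$.
Proposition~\ref{flat} gives a tangent plane with curvature greater than
$-32\,l$, and $l$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Let $\Omega_l$ be the plane just found, and let $Y_l=X_l^{s\nu}$ be its base
point. The inequality $K(\Omega_l)<0$ is the theorem of Tromba and Wolpert
(\cite{Tr}, \cite{Wp86}), which we use only here.

Primitive closed geodesics of length at most $1$ are simple and pairwise
disjoint (\cite[Chapter 4]{Bu}). On $X_l$ they are therefore exactly the pants
curves, and the shortest has length $l$. As $|s|\le1/2$, the identity map
$X_l\to Y_l$ is $3$-quasiconformal. It changes the modulus of each annular
cover, and hence the length of each closed geodesic, by a factor of at most
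$3$. So the shortest closed geodesic on $Y_l$ has length in $[l/3,3l]$.

For the same reason, $\gamma_0$ has length at most $3l$ on $Y_l$, and the
other pants curves have lengths in $[1/3,3]$. Dehn twists about the pants
curves are isometries of $\T$, so we may move $Y_l$ and $\Omega_l$ by them
until all Fenchel-Nielsen twist angles lie in $[0,2\pi]$. Then all the lengths
and angles converge along some sequence $l_k\to0$. Joining consecutive points
$Y_{l_k}$ by segments in these coordinates gives a path to a surface with a
node at $\gamma_0$.
\end{proof}

\section{Surfaces with Punctures}

No step above assumed that $X$ is compact. Both collars stay away from the
cusps, and the differential $\Theta$ is integrable by construction. The one
fact needed inside a cusp is the boundedness of $|\phi|/\sigma$, stated in
Section 2 and used to unfold $\|\Theta\|^2$. In a coordinate $\zeta$ centered
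at a puncture, an integrable $\phi$ has at most a simple pole, while $\sigma$
is comparable to $(|\zeta|\log|\zeta|)^{-2}$. Hence
$|\phi|/\sigma=O(|\zeta|\log^2|\zeta|)$, which is bounded. The proof thus
covers every $(g,n)$ with $3g-3+n>1$, including the cases $(0,5)$ and $(1,2)$
in the question of Brock and Farb.

\end{document}
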